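\documentclass{article}

\usepackage[top=2cm, bottom=2cm, left=3cm, right=3cm]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{On the maximal correlation of L\'evy processes:\\ a proof without stochastic calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chang and Chen determined the maximal correlation coefficient between the two coordinates of a planar L\'evy process by means of the L\'evy-It\^o decomposition and the martingale representation theorem. We derive their formula, in full generality, directly from the L\'evy-Khinchine formula. The other tools are the Schur product theorem and the uniqueness theorem for Fourier transforms. The argument also shows that the coefficient is the limit of $R(X_t,Y_t)$ as $t\downarrow0$, and it gives short proofs of their results for stable vectors and random walks.
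\end{abstract}

\section{Introduction}
The maximal correlation coefficient of two random elements $X$ and $Y$ is
\[R(X,Y)=\sup\frac{\Cov(F,G)}{\sqrt{\Var(F)\Var(G)}}.\]
Here $F$ and $G$ run over the real random variables of finite positive variance that are measurable with respect to $\sigma(X)$ and $\sigma(Y)$ respectively, and $\sup\emptyset=0$. For a process $X=(X_t)_t$, the $\sigma$-field $\sigma(X)$ is generated by the variables $X_t$.

This coefficient was studied by Gebelein \cite{Geb41} and R\'enyi \cite{Ren59}. For a Gaussian pair it is the absolute value of the Pearson coefficient, see \cite{Lan57}. For a family of independent pairs it is the supremum of the individual coefficients, see \cite{CF63,Wit75,Pey10}. Bryc, Dembo and Kagan \cite{BDK05} computed it for certain stable vectors. Chang and Chen \cite{CC24} then found it for every two-dimensional L\'evy process, and deduced its value for every bivariate stable law. The purpose of this paper is to give a simpler proof of their theorem on L\'evy processes. The statements are as follows.

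\subsection{Maximal correlation coefficients of L\'evy processes}
Let $Z_t=(X_t,Y_t)$ be a L\'evy process in $\mathbb{R}^2$ with characteristic triple $(b,\Sigma,\nu)$. This means that $E[e^{ia\cdot Z_t}]=e^{t\Psi(a)}$ for $a\in\mathbb{R}^2$, where
\begin{equation}\label{eq: LK}
\Psi(a)=ib\cdot a-\frac12\,a\cdot\Sigma a+\int\left(e^{ia\cdot z}-1-ia\cdot z\,1_{|z|\leq1}\right)\nu(\mathrm{d}z),\qquad z=(x,y).
\end{equation}
Put $\rho=\Sigma_{12}/\sqrt{\Sigma_{11}\Sigma_{22}}$, with $\rho=0$ if $\Sigma_{11}\Sigma_{22}=0$. Denote by $\Op(\nu)$ the least $r\geq0$ such that
\[\int\varphi(x)\psi(y)\,\mathrm{d}\nu\leq r\,\|\varphi(x)\|_{L^2(\nu)}\|\psi(y)\|_{L^2(\nu)}\]
for all real measurable $\varphi$ and $\psi$ that vanish at $0$ and have finite norms.

\begin{theorem}\label{thm: Levy}
For every two-dimensional L\'evy process,
\[R((X_t)_{t\geq0},(Y_t)_{t\geq0})=\max(|\rho|,\Op(\nu))=\lim_{t\downarrow0}R(X_t,Y_t).\]
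\end{theorem}

The first equality is \cite[Theorem~1.2]{CC24}, and the proof given there is the only earlier one that we know. It separates the Brownian part from the jumps by the L\'evy-It\^o decomposition, writes arbitrary square-integrable functionals as stochastic integrals, and compares them through It\^o isometries. An infinite time horizon is then reached by the lower semicontinuity of $R$ under weak convergence of path laws.

None of these tools is needed here. We express an inequality $R\leq r$ as the positive semidefiniteness of a kernel built from covariances of exponentials. For a L\'evy process these covariances have the form $e^{K}-1$, where $K$ is read off from \eqref{eq: LK}. The upper bound comes from factoring $K$ out of $e^K-1$, and the lower bound comes from $(e^{tK}-1)/t\to K$.

The ingredients have a long history. The passage between $K$ and $e^{tK}$ by Schur products and differentiation at $t=0$ is Schoenberg's \cite{Sch38}. The same kernels underlie the Fock space description of processes with independent increments, see \cite{Ito56,PS72,LP11}. In that language, our upper bound is an elementary form of the fact that tensor powers of a contraction do not have larger norm. Testing on exponentials also leads to the covariance identities of Houdr\'e, P\'erez-Abreu and Surgailis \cite{HPAS98}. Positivity of block Gram matrices has been used to describe and tensorize maximal correlation and its multipartite versions, see \cite{BG18,BRK23}. Our contribution is to combine these ideas into a direct proof of Theorem~\ref{thm: Levy}.

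\subsection{Maximal correlation coefficients of stable vectors and random walks}
A stable vector in $\mathbb{R}^2$ of index $\alpha\in(0,2)$ has the law of $Z_1$ for a L\'evy process with $\Sigma=0$ and
\begin{equation}\label{eq: polar}
\nu(B)=\int_{[0,2\pi)}\int_0^\infty1_B(u\cos\theta,u\sin\theta)\,\frac{\mathrm{d}u}{u^{1+\alpha}}\,\tau(\mathrm{d}\theta),
\end{equation}
where $\tau$ is a finite measure, see \cite[Theorem~14.3]{Sat99}. Write $x_\pm=\max(\pm x,0)$. For signs $\beta,\gamma\in\{+,-\}$, set
\[C_{\beta\gamma}=\int(\cos\theta)_\beta^{\alpha/2}(\sin\theta)_\gamma^{\alpha/2}\,\mathrm{d}\tau,\qquad D^x_\beta=\int(\cos\theta)_\beta^\alpha\,\mathrm{d}\tau,\qquad D^y_\gamma=\int(\sin\theta)_\gamma^\alpha\,\mathrm{d}\tau.\]

\begin{theorem}[{\cite[Theorem~1.3]{CC24}}]\label{thm: stable}
The maximal correlation coefficient of such a stable vector is the spectral norm $\|A\|_2$ of the $2\times2$ matrix with entries $A_{\beta\gamma}=C_{\beta\gamma}/\sqrt{D^x_\beta D^y_\gamma}$, where $0/0=0$.
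\end{theorem}

In \cite{CC24}, the step from the stable process to the stable vector uses a functional limit theorem. Here it is immediate from the second equality of Theorem~\ref{thm: Levy}. The kernel argument also applies in discrete time.

\begin{theorem}[{\cite[Theorem~1.1]{CC24}}]\label{thm: walks}
Let $(S_n,T_n)_{n\geq0}$ be a random walk in $\mathbb{R}^2$ with i.i.d.\ steps, started at $0$. Then for all $m\geq1$,
\[R(S_1,T_1)=R((S_n)_{n\leq m},(T_n)_{n\leq m})=R((S_n)_{n\geq0},(T_n)_{n\geq0}).\]
\end{theorem}

\emph{Organization of the paper}: Section~\ref{sect: preliminaries} contains some elementary facts, with proofs. Theorem~\ref{thm: Levy} is proved in Section~\ref{sect: Levy}. Theorems~\ref{thm: stable} and \ref{thm: walks}, which are not used in that proof, are treated in Section~\ref{sect: stable and walks}.

\section{Preliminaries}\label{sect: preliminaries}

\subsection{Basic properties}
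For subspaces $U$ and $V$ of a real or complex Hilbert space, let
\[c(U,V)=\sup\{\re\langle f,g\rangle:f\in U,\ g\in V,\ \|f\|\leq1,\ \|g\|\leq1\}.\]
Inner products are linear in the first argument, and $\Cov(F,G)=E[F\overline{G}]-E[F]E[\overline{G}]$. Let $L^2_0(X)$ be the space of centered, square-integrable, $\sigma(X)$-measurable complex random variables.

\begin{enumerate}
\item If $U,V\subset H$ and $U',V'\subset H'$, then in $H\oplus H'$,
\[c(U\oplus U',V\oplus V')=\max(c(U,V),c(U',V')),\]
because $\|f\|\|g\|+\|f'\|\|g'\|\leq\|(f,f')\|\|(g,g')\|$. Applied to real and imaginary parts, this shows that $c$ is unchanged when real function spaces are complexified. In particular, $R(X,Y)=c(L^2_0(X),L^2_0(Y))$.

\item For a family $X=(X_t)_t$ of real random variables, the exponentials $\exp(i\sum_{j=1}^nu_jX_{t_j})$ with $u_j\in\mathbb{R}$ span, after centering, a dense subspace of $L^2_0(X)$. Indeed, let $F\in L^2_0(X)$ be orthogonal to all of them. Each complex measure $B\mapsto E[F1_B(X_{t_1},\ldots,X_{t_n})]$ has zero Fourier transform, so it vanishes. The $\pi$-$\lambda$ theorem gives $F=0$.

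\item Consequently, $R((X_t)_t,(Y_t)_t)$ is the supremum of $R((X_t)_{t\in J},(Y_t)_{t\in J})$ over finite sets $J$.
\end{enumerate}

\subsection{Positive semidefinite kernels}
For $K:I\times I\to\mathbb{C}$, we write $K\succeq0$ if $\sum_{a,a'}\lambda_a\overline{\lambda_{a'}}K(a,a')\geq0$ for every finitely supported $\lambda:I\to\mathbb{C}$. This property is preserved by sums, non-negative multiples and pointwise limits. Products, powers and exponentials of kernels are always taken entrywise.

\begin{lemma}[Schur \cite{Sch11}]\label{lem: Schur}
If $K\succeq0$ and $L\succeq0$, then $KL\succeq0$.
\end{lemma}
\begin{proof}
On the support of $\lambda$, diagonalize $L$ as $L(a,a')=\sum_mv_m(a)\overline{v_m(a')}$. The quadratic form of $KL$ at $\lambda$ is the sum of the quadratic forms of $K$ at the vectors $\lambda v_m$.
\end{proof}

Now let $I=I_1\sqcup I_2$ be a disjoint union. For $r\geq0$, define
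\[K^{[r]}(a,a')=\begin{cases}rK(a,a'),&\text{if $a$ and $a'$ lie in the same part of $I$},\\K(a,a'),&\text{otherwise}.\end{cases}\]
The map $K\mapsto K^{[r]}$ is linear, and $(KL)^{[r]}=K^{[r]}L$.

\begin{lemma}\label{lem: Gram}
Let $K(a,a')=\langle w(a),w(a')\rangle$, where $w$ maps $I$ into a complex Hilbert space. Let $U_1$ and $U_2$ be the closed spans of $w(I_1)$ and $w(I_2)$. Then $K\succeq0$, and
\[K^{[r]}\succeq0\iff c(U_1,U_2)\leq r.\]
\end{lemma}
\begin{proof}
Put $f=\sum_{a\in I_1}\lambda_aw(a)$ and $g=-\sum_{a\in I_2}\lambda_aw(a)$. The quadratic form of $K$ at $\lambda$ is $\|f-g\|^2$, and that of $K^{[r]}$ is
\[r\|f\|^2+r\|g\|^2-2\re\langle f,g\rangle.\]
If $c(U_1,U_2)\leq r$, this is at least $r(\|f\|-\|g\|)^2$. Conversely, if it is always non-negative, then it is so for all $f\in U_1$ and $g\in U_2$ by density. Hence $\re\langle f,g\rangle\leq r$ on the unit balls.
\end{proof}

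\section{Two-dimensional L\'evy processes}\label{sect: Levy}
From now on, $I_1=\mathbb{R}\times\{0\}$ and $I_2=\{0\}\times\mathbb{R}$ are the coordinate axes. In $I=I_1\sqcup I_2$, each axis has its own copy of the origin. Set $r_0=\max(|\rho|,\Op(\nu))$.

\subsection{The kernel of the characteristic exponent}
For $a,a'\in I$, let $k(a,a')=\Psi(a-a')-\Psi(a)-\Psi(-a')$. The terms of \eqref{eq: LK} that are linear in $a$ cancel, leaving
\[k(a,a')=a\cdot\Sigma a'+\int(e^{ia\cdot z}-1)\overline{(e^{ia'\cdot z}-1)}\,\nu(\mathrm{d}z)=\langle h(a),h(a')\rangle,\]
where
\[h(a)=(\Sigma^{1/2}a,\ e^{ia\cdot z}-1)\in\mathbb{C}^2\oplus L^2(\nu).\]
The second component is square-integrable since $\int\min(1,|z|^2)\,\mathrm{d}\nu<\infty$. In particular, $k\succeq0$.

\begin{lemma}\label{lem: k}
For $r\geq0$, we have $k^{[r]}\succeq0$ if and only if $r\geq r_0$.
\end{lemma}
\begin{proof}
Let $\sigma_1,\sigma_2$ be the columns of $\Sigma^{1/2}$. Let $M_1$ and $M_2$ be the closed subspaces of $L^2(\nu)$ formed by the functions $\varphi(x)$ with $\varphi(0)=0$ and the functions $\psi(y)$ with $\psi(0)=0$, respectively. By the definitions and property~1,
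\[c(\mathbb{C}\sigma_1\oplus M_1,\mathbb{C}\sigma_2\oplus M_2)=\max(|\rho|,\Op(\nu))=r_0.\]
Clearly $h(I_1)\subset\mathbb{C}\sigma_1\oplus M_1$. By Lemma~\ref{lem: Gram} and symmetry, it is enough to show that $h(I_1)$ spans a dense subspace of this space.

Suppose that $(w,\varphi)\in\mathbb{C}\sigma_1\oplus M_1$ is orthogonal to $h(I_1)$. Let $\nu_1$ be the first marginal of $\nu$, restricted to $\mathbb{R}\setminus\{0\}$. For all $u,v\in\mathbb{R}$,
\[0=\langle h(u+v,0)-h(u,0),(w,\varphi)\rangle=v\langle\sigma_1,w\rangle+\int e^{iux}(e^{ivx}-1)\overline{\varphi(x)}\,\nu_1(\mathrm{d}x).\]
As a function of $u$, the right side is the Fourier transform of the complex measure
\[v\langle\sigma_1,w\rangle\,\delta_0(\mathrm{d}x)+(e^{ivx}-1)\overline{\varphi(x)}\,\nu_1(\mathrm{d}x),\]
which is finite by the Cauchy-Schwarz inequality. This measure is therefore zero for every $v$. Its atom at $0$ gives $\langle\sigma_1,w\rangle=0$, so $w=0$. Since no $x\neq0$ satisfies $e^{ix}=e^{i\sqrt2x}=1$, the choices $v=1$ and $v=\sqrt2$ give $\varphi=0$ $\nu_1$-almost everywhere.
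\end{proof}

\subsection{Proof of Theorem~\ref{thm: Levy}}
Fix $0=t_0<t_1<\cdots<t_n$. For $a=(a_1,\ldots,a_n)\in I_1^n\sqcup I_2^n$, let
\[W(a)=\prod_{j=1}^n\exp\left(ia_j\cdot(Z_{t_j}-Z_{t_{j-1}})-(t_j-t_{j-1})\Psi(a_j)\right).\]
The increments of $Z$ are independent and $\overline{\Psi(a_j)}=\Psi(-a_j)$. Hence $E[W(a)]=1$ and
\[\Cov(W(a),W(a'))=e^{K(a,a')}-1,\qquad\text{where }K(a,a')=\sum_{j=1}^n(t_j-t_{j-1})k(a_j,a_j').\]
Up to non-zero constant factors, the $W(a)$ with $a\in I_1^n$ are exactly the exponentials $\exp(i\sum_ju_jX_{t_j})$. The same holds for $I_2^n$ and $Y$. So property~2 and Lemma~\ref{lem: Gram}, with $w=W-1$, give
\begin{equation}\label{eq: criterion}
R((X_{t_j})_{j\leq n},(Y_{t_j})_{j\leq n})\leq r\iff(e^K-1)^{[r]}\succeq0.
\end{equation}

\emph{Upper bound.} We have $k\succeq0$, and $k^{[r_0]}\succeq0$ by Lemma~\ref{lem: k}. Summing over $j$ gives $K\succeq0$ and $K^{[r_0]}\succeq0$. By Lemma~\ref{lem: Schur},
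\[(e^K-1)^{[r_0]}=K^{[r_0]}\left(1+\frac{K}{2!}+\frac{K^2}{3!}+\cdots\right)\succeq0.\]
The times $t_j$ were arbitrary, so \eqref{eq: criterion} and property~3 yield $R((X_t)_{t\geq0},(Y_t)_{t\geq0})\leq r_0$.

\emph{Lower bound.} Let $r(t)=R(X_t,Y_t)$ and $r_*=\liminf_{t\downarrow0}r(t)$. By \eqref{eq: criterion} with $n=1$,
\[\left(\frac{e^{tk}-1}{t}\right)^{[r(t)]}\succeq0\qquad\text{for all }t>0.\]
Let $t\downarrow0$ along a sequence on which $r(t)\to r_*$. We obtain $k^{[r_*]}\succeq0$, so $r_*\geq r_0$ by Lemma~\ref{lem: k}. Altogether,
\[r_0\leq\liminf_{t\downarrow0}R(X_t,Y_t)\leq\limsup_{t\downarrow0}R(X_t,Y_t)\leq R((X_t)_{t\geq0},(Y_t)_{t\geq0})\leq r_0,\]
which proves the theorem.\qed

\begin{remark}
The formula for Gaussian pairs was not assumed. It follows on taking $\nu=0$, since then $|\rho|\leq R(X_1,Y_1)\leq r_0=|\rho|$.
\end{remark}

\section{Bivariate stable distributions and random walks}\label{sect: stable and walks}

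\subsection{Proof of Theorem~\ref{thm: stable}}
By \eqref{eq: polar}, the image of $\nu$ under $z\mapsto t^{1/\alpha}z$ is $t\nu$. Hence, by \eqref{eq: LK}, $Z_t$ has the law of $t^{1/\alpha}Z_1$ plus a constant vector. Thus $R(X_t,Y_t)$ does not depend on $t>0$, and Theorem~\ref{thm: Levy} gives $R(X_1,Y_1)=\Op(\nu)$.

As in \cite{CC24}, the value of $\Op(\nu)$ comes from the classical argument for homogeneous kernels \cite[Theorem~319]{HLP88}, which we carry out in logarithmic coordinates. Since $C_{\beta\gamma}=0$ whenever $D^x_\beta D^y_\gamma=0$, the norm $\|A\|_2$ is the least $r\geq0$ such that
\begin{equation}\label{eq: matrix}
\sum_{\beta,\gamma}C_{\beta\gamma}p_\beta q_\gamma\leq r\Big(\sum_\beta D^x_\beta p_\beta^2\Big)^{1/2}\Big(\sum_\gamma D^y_\gamma q_\gamma^2\Big)^{1/2}\qquad\text{for all }p,q\in\mathbb{R}^2.
\end{equation}
Given $\varphi$ and $\psi$ as in the definition of $\Op(\nu)$, write $\varphi(\pm e^s)=e^{\alpha s/2}f_\pm(s)$ and $\psi(\pm e^s)=e^{\alpha s/2}g_\pm(s)$. If $D^x_\beta=0$, then $\nu(\beta x>0)=0$ and we may take $f_\beta=0$. We treat $g_\gamma$ in the same way. The substitution $u=e^s$ in \eqref{eq: polar}, followed by a translation in $s$, gives
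\begin{gather*}
\int\varphi(x)^2\,\mathrm{d}\nu=\sum_\beta D^x_\beta\|f_\beta\|^2,\qquad\int\psi(y)^2\,\mathrm{d}\nu=\sum_\gamma D^y_\gamma\|g_\gamma\|^2,\\
\int\varphi(x)\psi(y)\,\mathrm{d}\nu=\sum_{\beta,\gamma}\int(\cos\theta)_\beta^{\alpha/2}(\sin\theta)_\gamma^{\alpha/2}\left(\int_{\mathbb{R}}f_\beta(s)g_\gamma(s+\log|\tan\theta|)\,\mathrm{d}s\right)\tau(\mathrm{d}\theta).
\end{gather*}
Here the norms are those of $L^2(\mathbb{R})$, and angles with $\cos\theta\sin\theta=0$ are omitted from the last line. The inner integral is at most $\|f_\beta\|\|g_\gamma\|$, so \eqref{eq: matrix} gives $\Op(\nu)\leq\|A\|_2$.

Conversely, take $f_\beta=p_\beta N^{-1/2}1_{[0,N]}$ and $g_\gamma=q_\gamma N^{-1/2}1_{[0,N]}$. The inner integral equals
\[p_\beta q_\gamma\left(1-N^{-1}\big|\log|\tan\theta|\big|\right)_+,\]
which converges boundedly to $p_\beta q_\gamma$ as $N\to\infty$. Hence \eqref{eq: matrix} holds with $r=\Op(\nu)$, that is, $\|A\|_2\leq\Op(\nu)$.\qed

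\subsection{Proof of Theorem~\ref{thm: walks}}
Let $\zeta_1,\zeta_2,\ldots$ be the steps, $\chi$ their characteristic function, and $r=R(S_1,T_1)$. On $I_1^m\sqcup I_2^m$, consider the kernels
\[P_j(a,a')=\chi(a_j-a_j'),\qquad Q_j(a,a')=\chi(a_j)\overline{\chi(a_j')}.\]
Both are positive semidefinite, and $P_j-Q_j$ is the covariance kernel of the variables $e^{ia_j\cdot\zeta_j}$. So $(P_j-Q_j)^{[r]}\succeq0$ by Lemma~\ref{lem: Gram}. The covariance kernel of the variables $\exp(i\sum_{j\leq m}a_j\cdot\zeta_j)$ is
\[L=\prod_{j=1}^mP_j-\prod_{j=1}^mQ_j=\sum_{j=1}^m(P_j-Q_j)\prod_{l<j}P_l\prod_{l>j}Q_l,\]
and $L^{[r]}\succeq0$ by Lemma~\ref{lem: Schur}. Property~2 and Lemma~\ref{lem: Gram} now give $R((S_n)_{n\leq m},(T_n)_{n\leq m})\leq r$. The reverse inequality and the statement for the whole walk follow from property~3.\qed

\end{document}
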